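\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theom}{Theorem}
\renewcommand{\thetheom}{\Alph{theom}}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\HH}{\mathcal H^2}
\newcommand{\HN}{\mathcal H^2_{\|\cdot\|}}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Busemann--Hausdorff area is not totally convex]{On the failure of total convexity of two dimensional Busemann--Hausdorff densities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~Vasilyev proved that there is a plane in $\ell_1^4$ onto which no linear projection contracts the two dimensional Hausdorff measure. This answered a question of H.~Busemann and E.~G.~Straus. We give a short proof of his theorem, for the same space and the same plane, which uses six squares, one hexagon and the Pl\"ucker relation. The argument also gives an explicit bound, from which we deduce that locally Lipschitz contractions onto this plane do not exist either.
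\end{abstract}

\maketitle

\section{Introduction}

This note is about areas in finite dimensional real normed spaces. Each such space is given an auxiliary Euclidean structure. We write $\HH$ for the Euclidean area and $\HN$ for the two dimensional Hausdorff measure induced by the norm. A \emph{plane} is a two dimensional linear subspace.

\begin{defin}[Busemann--Hausdorff density]
Let $E$ be a normed space with unit ball $B$. Its $m$ dimensional Busemann--Hausdorff density assigns to a nonzero simple $m$ vector $\omega$ the number
$$
\phi_{m,BH}(\omega)=\frac{\alpha(m)\,|\omega|_2}{\mathcal H^m(B\cap\spn(\omega))},
$$
where $\alpha(m)$ is the volume of the Euclidean unit ball of $\mathbb R^m$.
\end{defin}

The volume defined by this density is the Hausdorff measure of the norm. We need this classical fact only for planes; see \cite{Bu47} or \cite[Theorem 7.3.5]{Th}.

\begin{theom}[Busemann]\label{bus}
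On every plane $V\subset E$, the measure $\HN$ is the constant multiple of $\HH$ for which $\HN(B\cap V)=\alpha(2)$.
\end{theom}

A density is \emph{extendibly convex} if it extends to a norm on the exterior power $\Lambda_m(E)$. Busemann \cite{Bu49} established this property for $\phi_{m,BH}$ in codimension one. D.~Burago and S.~Ivanov \cite{BI} established it for $m=2$, and A.~Bernig \cite{Be} found a second proof. We are concerned with a stronger property.

\begin{defin}[Contractions and total convexity]
A linear projection $P$ of $E$ onto a plane is a \emph{contraction} if $\HN(P(S))\leq\HN(S)$ for every compact set $S$ lying in a plane. The density $\phi_{2,BH}$ is \emph{totally convex} if every plane is the range of a contraction.
\end{defin}

\begin{rem}
By Theorem~\ref{bus}, the ratio $\HN(P(S))/\HN(S)$ depends only on the plane that contains $S$. So it makes no difference whether one tests discs, compact sets or sections of the unit ball.
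\end{rem}

Busemann and Straus \cite{BS} asked whether Busemann--Hausdorff densities are always totally convex. We refer to \cite{AT} for a survey, and to \cite{DV} for the role of contractions in the Plateau Problem. Vasilyev \cite{Va} answered the question in the negative by the following example.

Let $X$ be a four dimensional Euclidean space with an orthonormal basis $e_1,\dots,e_4$. The vectors
\begin{align*}
v_1&=\frac{e_1+e_3}{\sqrt2}, & v_2&=\frac{e_1+e_2-e_3+e_4}{2},\\
v_3&=\frac{e_2-e_4}{\sqrt2}, & v_4&=\frac{-e_1+e_2+e_3+e_4}{2}
\end{align*}
form another orthonormal basis. Equip $X$ with the norm $\|\sum x_iv_i\|=\sum|x_i|$. Its unit ball $\CC=\operatorname{conv}(\pm v_1,\dots,\pm v_4)$ is exactly the rotated cross-polytope of \cite{Va}. Put $W=\spn(e_1,e_2)$. Our aim is a short proof of the following result, which is Theorem 1 of \cite{Va}.

\begin{theorem}[Vasilyev]\label{one}
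No linear projection of $X$ onto $W$ is a contraction of $\HN$.
\end{theorem}

As in \cite{Va}, examples in all dimensions $n\geq4$ follow by restriction, and smooth examples follow by approximation.

\begin{cor}\label{cor}
The density $\phi_{2,BH}$ is not totally convex in any finite dimensional normed space that contains $X$ isometrically. Nor is it totally convex in $\ell_p^n$ for $n\geq4$ and $1\leq p\leq1.003$.
\end{cor}

Let us compare the two proofs of Theorem~\ref{one}. The one in \cite{Va}, which is the only earlier proof that we know of, first determines the projection. It estimates to second order the areas of the sections of $\CC$ by eight families of planes tending to $W$, and concludes that a contraction must be orthogonal. The square $\CC\cap\spn(v_1,v_3)$ then excludes the orthogonal projection.

We keep this last test, but apply it to all six coordinate squares and to an arbitrary projection. The six signed areas of their images satisfy one linear equation and the Pl\"ucker relation. Together, these say that a sum of nonnegative terms is zero. It follows that three of the squares have images of the largest allowed area, and then the area of a hexagonal section is multiplied by $9/8$. No perturbation of $W$, no limit and no uniqueness statement is needed.

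\begin{rem}
The example, the area of $\CC\cap W$ and the idea of testing a coordinate square come from \cite{Va}. It is also known that total convexity amounts to the existence of \emph{simple} calibrating forms, see \cite{AT}; this is what suggests the Pl\"ucker relation. The only outside result used in our proof is Theorem~\ref{bus}.
\end{rem}

The existence of nonlinear contractions is listed as an open problem in \cite{Va}. A quantitative form of our argument settles it for locally Lipschitz maps.

\begin{theorem}\label{two}
There is no locally Lipschitz map $F\colon X\to W$ which is the identity on $W$ and satisfies $\HN(F(S))\leq\HN(S)$ for every compact set $S$ lying in a two dimensional affine subspace.
\end{theorem}

We do not treat maps that are merely continuous, nor the separate results of \cite{Va} on codimension two in complex spaces.

Section~2 contains the whole proof of Theorem~\ref{one}. In Section~3 we make it quantitative and prove Theorem~\ref{two}. Corollary~\ref{cor} is proved in the Appendix.

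\section{Proof of Theorem~\ref{one}}

We identify $W$ with $\mathbb R^2$ by means of the basis $e_1,e_2$, and note that
\begin{equation}\label{basis}
e_1=\frac{v_1}{\sqrt2}+\frac{v_2-v_4}{2},\qquad e_2=\frac{v_3}{\sqrt2}+\frac{v_2+v_4}{2}.
\end{equation}
Let $P$ be a linear projection onto $W$, and put $d_{ij}=\det(Pv_i,Pv_j)$. We need the areas of an octagon, a parallelogram and a hexagon.

\begin{lemma}\label{areas}
Let $i<j<k$.
\begin{enumerate}
\item[(a)] The area of $\CC\cap W$ is $A:=4\sqrt2\,(3-2\sqrt2)$.
\item[(b)] If $V$ is spanned by two of the vectors $v_1,\dots,v_4$, say $V=\spn(v_l,v_m)$, then $P(\CC\cap V)$ has area $2|d_{lm}|$.
\item[(c)] If $V=\spn(v_i+v_j,\,v_j+v_k)$, then $P(\CC\cap V)$ has area $\frac34|d_{ij}+d_{ik}+d_{jk}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{basis}, $\|xe_1+ye_2\|=(|x|+|y|)/\sqrt2+\max(|x|,|y|)$. Hence $\CC\cap W$ consists of eight congruent copies of the triangle with vertices $(0,0)$, $(2-\sqrt2,0)$ and $(\sqrt2-1,\sqrt2-1)$. Its area is $4(2-\sqrt2)(\sqrt2-1)=A$.

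(b) The image is $\operatorname{conv}(\pm Pv_l,\pm Pv_m)$.

(c) The point $s\frac{v_i+v_j}2+t\frac{v_j+v_k}2$ has norm
$$
\tfrac12\bigl(|s|+|s+t|+|t|\bigr)=\max\bigl(|s|,|t|,|s+t|\bigr).
$$
So in the coordinates $(s,t)$ the section is the square $[-1,1]^2$ with two corners cut off, and has area $3$. In these coordinates $P$ has determinant $\frac14(d_{ij}+d_{ik}+d_{jk})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Suppose that $P$ is a contraction. By Theorem~\ref{bus}, all plane sections of $\CC$ have the same measure $\HN$, and on $W$ this measure is proportional to area. Therefore
\begin{equation}\label{main}
\HH\bigl(P(\CC\cap V)\bigr)\leq\HH(\CC\cap W)=A\quad\text{for every plane }V.
\end{equation}
Put $q_{ij}=2d_{ij}/A$. By \eqref{main} and Lemma~\ref{areas}(b), we have $|q_{ij}|\leq1$.

Since $\det(Pe_1,Pe_2)=1$, formula \eqref{basis} gives
$$
\frac{d_{13}+d_{24}}2+\frac{d_{12}+d_{34}+d_{14}+d_{23}}{2\sqrt2}=1.
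$$
Multiplying by $4\sqrt2/A=3+2\sqrt2$, we get
\begin{equation}\label{linear}
\sqrt2\,(q_{13}+q_{24})+q_{12}+q_{34}+q_{14}+q_{23}=3+2\sqrt2 .
\end{equation}
The determinants of any four vectors in $\mathbb R^2$ satisfy the Pl\"ucker relation, so
\begin{equation}\label{plucker}
q_{12}q_{34}+q_{14}q_{23}-q_{13}q_{24}=0 .
\end{equation}
Subtracting \eqref{linear} from \eqref{plucker} and regrouping, we obtain
\begin{multline}\label{key}
\sqrt2\,(2-q_{13}-q_{24})+(1-q_{13}q_{24})\\
+(1-q_{12})(1-q_{34})+(1-q_{14})(1-q_{23})=0 .
\end{multline}

All four terms are nonnegative, so all four vanish. Thus $q_{13}=q_{24}=1$, one of $q_{12},q_{34}$ equals $1$, and one of $q_{14},q_{23}$ equals $1$. View $1,2,3,4$ as the consecutive vertices of a quadrilateral. Then $q_{ij}=1$ on both diagonals and on one side from each pair of opposite sides. These two sides are adjacent, so they form a triangle with one of the diagonals. In other words,
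$$
q_{ij}=q_{ik}=q_{jk}=1\quad\text{for some }i<j<k.
$$
By Lemma~\ref{areas}(c), the image of the corresponding hexagon has area $\frac34\cdot\frac{3A}2=\frac98A$. This contradicts \eqref{main}.
\end{proof}

\section{A quantitative bound and nonlinear contractions}

For a linear map $L\colon X\to W$, let $\lambda(L)$ be the least number such that $\HN(L(S))\leq\lambda(L)\,\HN(S)$ for all compact sets $S$ lying in planes.

\begin{prop}\label{gap}
Every linear projection $P$ of $X$ onto $W$ has $\lambda(P)>105/104$.
\end{prop}

\begin{proof}
Write $\lambda=\lambda(P)$. Inequality \eqref{main} holds with $\lambda A$ on the right, so we now put $q_{ij}=2d_{ij}/(\lambda A)$. Lemma~\ref{areas} gives $|q_{ij}|\leq1$, and $q_{ij}+q_{ik}+q_{jk}\leq8/3$ for $i<j<k$. The right hand side of \eqref{linear} is divided by $\lambda$, and hence the left hand side of \eqref{key} equals $(3+2\sqrt2)(1-1/\lambda)$. Set
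$$
a=\min(1-q_{12},1-q_{34}),\quad b=\min(1-q_{14},1-q_{23}),\quad c=2-q_{13}-q_{24}.
$$
The two sides at which the minima are attained form a triangle with a diagonal. It follows that $a+b+c\geq3-\frac83=\frac13$. Using $t^2\geq\frac t3-\frac1{36}$, we find
$$
(3+2\sqrt2)\Bigl(1-\frac1\lambda\Bigr)\geq a^2+b^2+\sqrt2\,c\geq\frac{a+b+c}3-\frac1{18}\geq\frac1{18}.
$$
It remains to note that $18(3+2\sqrt2)<105$.
\end{proof}

The passage to nonlinear maps uses standard tools: Rademacher's theorem and the area formula \cite[3.1.6 and 3.2.3]{Fe}, and the following covering fact (compare \cite[Lemma 7.23]{Ru}). Let $D$ be the closed Euclidean unit disc of $W$.

\begin{lemma}\label{cover}
If $g\colon D\to W$ is continuous and $|g(w)-w|_2\leq\varepsilon<1$ on $D$, then $g(D)\supset(1-\varepsilon)D$.
\end{lemma}

\begin{proof}
For $y\in(1-\varepsilon)D$, the map $w\mapsto y+w-g(w)$ sends $D$ to itself. By Brouwer's theorem it has a fixed point $w$, and then $g(w)=y$.
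\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Suppose that such a map $F$ exists. We first show that if $F$ has a differential $L$ at a point $x$, then $\lambda(L)\leq1$. It suffices to consider a plane $V$ on which $L$ is injective. Put $T=(L|_V)^{-1}$ and $S=T(D)$. As $r\to0^+$, the maps
$$
w\mapsto\frac{F(x+rTw)-F(x)}r
$$
converge to the identity uniformly on $D$. By Lemma~\ref{cover}, the set $F(x+rS)$ contains $F(x)+(1-o(1))\,rD$. Hence
$$
(1-o(1))\,r^2\,\HN(D)\leq\HN\bigl(F(x+rS)\bigr)\leq r^2\,\HN(S).
$$
Since $D=L(S)$, this proves that $\lambda(L)\leq1$.

Now fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)^2>104/105$. By the theorems of Rademacher and Fubini, for almost every $z\in W^\perp$ the map $F$ is differentiable at $\HH$-almost every point of $z+W$. Choose such a $z$ so small that $|F(z+w)-w|_2\leq\varepsilon$ for all $w\in D$. The area formula and Lemma~\ref{cover} give
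$$
\int_D\bigl|\det(dF_{z+w}|_W)\bigr|\,d\HH(w)\geq\HH\bigl(F(z+D)\bigr)\geq(1-\varepsilon)^2\,\HH(D).
$$
So at some point $F$ has a differential $L$ with $|\det(L|_W)|>104/105$. Then $P=(L|_W)^{-1}L$ is a linear projection onto $W$, and
$$
\lambda(P)=\frac{\lambda(L)}{|\det(L|_W)|}<\frac{105}{104}.
$$
This contradicts Proposition~\ref{gap}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Corollary~\ref{cor}]
The Hausdorff measure of a set depends only on the metric induced on that set. So if a normed space $Y$ contains $X$ isometrically, then a contraction of $Y$ onto $W$ restricts to a contraction of $X$ onto $W$. Theorem~\ref{one} therefore gives the first assertion. It covers $\ell_1^n$ for all $n\geq4$, as well as the spaces with unit ball $\CC\times B_2^{n-4}$ considered in \cite{Va}.

By the same restriction argument, it suffices to prove the second assertion for $n=4$. Let $\|\cdot\|_p$ be the $\ell_p$ norm of $X$ in the basis $v_1,\dots,v_4$. Then $\|x\|_p\leq\|x\|\leq4^{1-1/p}\|x\|_p$, and consequently
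$$
\HH_{\|\cdot\|_p}\leq\HN\leq16^{1-1/p}\,\HH_{\|\cdot\|_p}.
$$
For $1\leq p\leq1.003$, a contraction $P$ of $\HH_{\|\cdot\|_p}$ onto $W$ would thus satisfy
$$
\lambda(P)\leq16^{0.003}<1.009<\frac{105}{104},
$$
which Proposition~\ref{gap} excludes.
\end{proof}

\begin{rem}
For $p>1$, the spaces in Corollary~\ref{cor} are uniformly smooth and uniformly convex.
\end{rem}

\end{document}
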